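\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\pd{{\rm pd}}
\def\id{{\rm id}}
\def\Gpd{{\rm Gpd}}
\def\Gid{{\rm Gid}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\lGgldim{{l\rm.Ggldim}}
\def\W{\mathcal{W}}
\def\T{\mathbf{T}}
\def\E{\mathbf{E}}

\begin{document}

\title{Global Gorenstein Dimensions from the Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the global Gorenstein projective and injective
dimensions of a ring coincide. It uses only the definitions, dimension
shifting, and the Horseshoe Lemma. The structure theory of Gorenstein modules
used in earlier proofs is replaced by the splitting of one short exact sequence.
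\end{abstract}

\maketitle

\section{Introduction}

In what follows, $R$ is an arbitrary associative unital ring, modules are left
$R$-modules, and $n\geq 0$ is an integer. The projective and injective
dimensions of a module $M$ are written $\pd_R(M)$ and $\id_R(M)$. Their
Gorenstein counterparts, recalled in Definition \ref{def}, are written
$\Gpd_R(M)$ and $\Gid_R(M)$.

Our subject is the following theorem of Bennis and Mahdou
\cite[Theorem 1.1]{BM}. See \cite[Theorem 12.3.1]{EJ} for the Noetherian case,
and \cite{Bel} and \cite[Chapter VII]{BR} for related results in abelian
categories.

\begin{theorem}\label{thm}
For every ring $R$,
$$\sup\{\Gpd_R(M)\mid M \text{ an $R$-module}\}
=\sup\{\Gid_R(M)\mid M \text{ an $R$-module}\}.$$
\end{theorem}

Other proofs are given in \cite{Em,Bou,HZZ,Hu}. The closest to ours are those of
Emmanouil \cite[Theorem 4.1]{Em} and of Hu, Zhang, and Zhou
\cite[Section 4]{HZZ}. Assuming that $\Gpd_R(M)\leq n$ for all $M$, they first
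show that $\id_R(P)\leq n$ for projective $P$ and $\pd_R(I)\leq n$ for injective
$I$. They then build complete resolutions by a construction that goes back to
Gedrich and Gruenberg \cite{GG}. That construction takes a few lines, and we
keep it.

The costly point is the bound on $\pd_R(I)$. In \cite{BM} it is quoted from
Holm \cite[Theorem 2.2]{H2}, and in \cite{HZZ} a version of Holm's theorem is
proved for this purpose. The argument there embeds $I$ in a module of finite
projective dimension. This needs an approximation theorem of
Auslander--Buchweitz type, which in turn rests on the closure properties of the
class of Gorenstein projective modules (see \cite[Section 2]{H1}).

We show that all of this can be omitted. The reason why projective modules have
injective dimension at most $n$ applies equally to the syzygies of an injective
module $I$. Hence $\Ext^{n+1}_R(I,K)=0$ for the $(n+1)$st syzygy $K$ of $I$, and
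this forces $\pd_R(I)\leq n$. The two bounds thus come from one observation. The
resulting proof quotes no result about Gorenstein modules, and it needs neither
approximations nor strongly Gorenstein modules nor infinite sums or products.

As in \cite{BM}, let $\lGgldim(R)$ stand for either side of the equality in
Theorem \ref{thm}. The same argument yields two known descriptions of this
number; see \cite{BHW,WXZ} for (2) and \cite{Em} for (3).

\begin{corollary}\label{cor}
These conditions are equivalent:
\begin{enumerate}
\item $\lGgldim(R)\leq n$;
\item $\Gpd_R(R/\mathfrak a)\leq n$ for every left ideal $\mathfrak a$ of $R$;
\item $\id_R(P)\leq n$ for every projective module $P$, and $\pd_R(I)\leq n$
for every injective module $I$.
\end{enumerate}
\end{corollary}

Section 2 contains both proofs.

\section{Proofs of the main results}

An \emph{$n$th cosyzygy} of $M$ is a module $C$ that fits in an exact sequence
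$$0\to M\to I^0\to\cdots\to I^{n-1}\to C\to 0$$
with all $I^j$ injective ($C=M$ if $n=0$). Syzygies are defined dually. Besides
the long exact sequences, we need two textbook facts
\cite[Sections 2.2 and 4.1]{We}.

\begin{itemize}
\item One has $\id_R(X)\leq n$ if and only if $\Ext^{n+1}_R(-,X)=0$, if and only
if the $n$th cosyzygies of $X$ are injective. The dual holds for $\pd_R(X)$.
\item (Horseshoe Lemma.) If $0\to M'\to N\to M\to 0$ is exact, and $C'$ and $C$
are $n$th cosyzygies of $M'$ and $M$, then there is an exact sequence
$0\to C'\to E\to C\to 0$ in which $E$ is an $n$th cosyzygy of $N$.
\end{itemize}

\begin{definition}[\cite{EJ,H1}]\label{def}
A \emph{complete projective resolution} is an exact complex
$\T=\cdots\to T_1\to T_0\to T_{-1}\to\cdots$ of projective modules such that
$\Hom_R(\T,P)$ is exact for every projective module $P$. A module is
\emph{Gorenstein projective} if it is isomorphic to the cokernel of
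$T_1\to T_0$ for some such $\T$. One has $\Gpd_R(M)\leq n$ when there is an
exact sequence
$$0\to G_n\to\cdots\to G_0\to M\to 0$$
with all $G_j$ Gorenstein projective.

Dually, a \emph{complete injective resolution} is an exact complex $\E$ of
injective modules such that $\Hom_R(I,\E)$ is exact for every injective module
$I$. The modules of cycles of such complexes are the \emph{Gorenstein injective}
modules. One has $\Gid_R(M)\leq n$ when there is an exact sequence
$0\to M\to G^0\to\cdots\to G^n\to 0$ with all $G^j$ Gorenstein injective.
\end{definition}

Let $\W$ be the class of modules $X$ such that $\Hom_R(\T,X)$ is exact for every
complete projective resolution $\T$. It contains the projective modules by
definition, and the injective modules because each $\T$ is exact.

\begin{lemma}\label{lem}
Let $X\in\W$. Then:
\begin{enumerate}
\item every syzygy of $X$ belongs to $\W$;
\item $\Ext^{n+1}_R(M,X)=0$ whenever $\Gpd_R(M)\leq n$.
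\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\to K\to P\to X\to 0$ be exact with $P$ projective, and let $\T$ be a
complete projective resolution. As the $T_i$ are projective, the sequence of
complexes
$$0\to\Hom_R(\T,K)\to\Hom_R(\T,P)\to\Hom_R(\T,X)\to 0$$
is exact. The last two complexes are exact, hence so is the first. Thus
$K\in\W$, and we iterate.

(2) A Gorenstein projective module $G$ has the left half of some $\T$ as a
projective resolution, so $\Ext^i_R(G,X)=0$ for all $i\geq 1$. Dimension
shifting along $0\to G_n\to\cdots\to G_0\to M\to 0$ therefore gives
$\Ext^{n+1}_R(M,X)\cong\Ext^1_R(G_n,X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that $\Gpd_R(M)\leq n$ for all $M$. We show that $\Gid_R(M)\leq n$ for
all $M$.

\smallskip
\emph{Step 1: every $X\in\W$ satisfies $\id_R(X)\leq n$ and $\pd_R(X)\leq n$.}
The first bound is Lemma \ref{lem}(2). For the second, break a projective
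resolution of $X$ into exact sequences $0\to K_{j+1}\to P_j\to K_j\to 0$, with
$K_0=X$. By Lemma \ref{lem}(1), $K_{n+1}\in\W$, so the first bound applies to
$K_{n+1}$ and gives
$$\Ext^1_R(K_n,K_{n+1})\cong\Ext^{n+1}_R(X,K_{n+1})=0.$$
Hence $0\to K_{n+1}\to P_n\to K_n\to 0$ splits, and $K_n$ is projective.

\smallskip
\emph{Step 2: every exact complex $\E$ of injective modules is a complete
injective resolution.}
Break $\E$ into exact sequences $0\to Z^i\to E^i\to Z^{i+1}\to 0$. If $I$ is
injective, then $\pd_R(I)\leq n$ by Step 1, so
$$\Ext^1_R(I,Z^i)\cong\Ext^{n+1}_R(I,Z^{i-n})=0\quad\text{for all } i.$$
Hence $\Hom_R(I,\E)$ is exact.

\smallskip
\emph{Step 3: an $n$th cosyzygy $C$ of any module $M$ is Gorenstein injective.}
Choose an exact sequence $0\to M'\to P\to M\to 0$ with $P$ projective, and an
$n$th cosyzygy $C'$ of $M'$. The Horseshoe Lemma gives an exact sequence
$$0\to C'\to E_0\to C\to 0$$
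in which $E_0$ is an $n$th cosyzygy of $P$. Since $\id_R(P)\leq n$ by Step 1,
$E_0$ is injective. As $C'$ is again an $n$th cosyzygy, we can repeat this and
obtain an exact sequence $\cdots\to E_1\to E_0\to C\to 0$ with all $E_j$
injective. Splicing it with an injective resolution of $C$ exhibits $C$ as a
module of cycles of an exact complex of injective modules. By Step 2, $C$ is
Gorenstein injective.

\smallskip
An injective module $I$ is Gorenstein injective, by way of the complex
$0\to I\to I\to 0$ given by the identity. So the sequence
$0\to M\to I^0\to\cdots\to I^{n-1}\to C\to 0$ shows that $\Gid_R(M)\leq n$.

Everything above is valid in any abelian category with enough projective and
injective objects. Applied to the opposite of the category of $R$-modules, where
$\Gpd$ and $\Gid$ change places, it gives the converse implication. Thus one
supremum is at most $n$ exactly when the other is. As $n$ is arbitrary, they are
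equal, whether finite or not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. Let $C$ be an $n$th cosyzygy of a module $X\in\W$. By Lemma
\ref{lem}(2),
$\Ext^1_R(R/\mathfrak a,C)\cong\Ext^{n+1}_R(R/\mathfrak a,X)=0$ for every left
ideal $\mathfrak a$, which by Baer's criterion means that $C$ is injective. So
the first bound of Step 1 holds on all of $\W$. The second bound was deduced
from it alone, and (3) follows.

$(3)\Rightarrow(1)$. Steps 2 and 3 use only the two bounds in (3).
\end{proof}

\begin{remark}
The class $\W$ is the right $\Ext$-orthogonal of the Gorenstein projective
modules, and the properties in Lemma \ref{lem} are well known; see \cite{Ta,Ch}
for this class. Testing the projective dimension of a module against its own
syzygy is also a classical device; compare Kropholler's criterion for finite
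projective dimension in terms of complete cohomology \cite{Kr}. Steps 2 and 3
are the argument of \cite{GG,Em,HZZ}, and a Horseshoe argument also appears in
\cite{BM}. The contribution of this note is the combination made in Step 1,
which removes the dependence of Theorem \ref{thm} on the structure theory.
\end{remark}

Finally, the same splitting recovers the theorem of Holm that it replaced.

\begin{corollary}[{\cite[Theorem 2.2]{H2}}]
If $\id_R(X)<\infty$, then $\Gpd_R(X)=\pd_R(X)$.
\end{corollary}

\begin{proof}
The argument for Lemma \ref{lem}(1) shows that $\W$ is closed under kernels of
epimorphisms, so $X\in\W$ by induction on $\id_R(X)$. If $\Gpd_R(X)\leq n$,
then, in the notation of Step 1, Lemma \ref{lem} gives
$\Ext^{n+1}_R(X,K_{n+1})=0$, and so $\pd_R(X)\leq n$ as before. The reverse
inequality holds because projective modules are Gorenstein projective.
\end{proof}

\end{document}
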